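\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Lax}{{\mathcal L}}
\newcommand{\crel}{\stackrel{c}{\sim}}
\newcommand{\drel}{\stackrel{d}{\sim}}

\begin{document}

\title{Integrable transformations of centroaffine polygons:\\ a short proof of Lax invariance and permutability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnold, Fuchs, and Tabachnikov showed that $c$-related centroaffine polygons have conjugate Lax transformations, and that the relations with different $c$ commute. We deduce both theorems directly from the bilinearity of the determinant. In the moving basis formed by the two related polygons, their side matrices differ only by the order of the diagonal entries, and one constant matrix conjugates all of them at once. The argument also locates the degenerate cases in which the two statements need a correction.
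\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

This note is motivated by the paper \cite{AFT} of Arnold, Fuchs, and Tabachnikov on a centroaffine counterpart of the discrete bicycle correspondence \cite{TT}.

Write $[X,Y]$ for the determinant of two vectors in $\R^2$; everything below also holds over $\C$. A {\it twisted $n$-gon} ${\bf P}$ is a sequence of vectors $P_i$, $i\in\Z$, such that
$$
s_i:=[P_i,P_{i+1}]\ne 0,\qquad P_{i+n}={\mathcal M}P_i
$$
for all $i$ and some ${\mathcal M}\in SL(2,\R)$, the monodromy. Closed polygons are the case ${\mathcal M}=Id$. Given $c\neq 0$, one writes ${\bf P}\crel{\bf Q}$ if the two polygons have the same monodromy and
\begin{equation} \label{eq:rel}
[Q_i,Q_{i+1}]=s_i,\qquad [P_i,Q_i]=c\qquad \text{for all } i.
\end{equation}

The search for polygons $\lambda$-related to ${\bf P}$ leads to a fractional-linear map, the {\it Lax transformation}, with matrix $\Lax_{{\bf P},\lambda}$. The main theorem of \cite{AFT} asserts that $c$-related polygons have conjugate Lax transformations; it yields the integrals of the $c$-relation on the moduli space of polygons. Its companion is the Bianchi permutability. These are Theorems 2 and 1 of \cite{AFT}, in the numbering of the arXiv version.

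In \cite{AFT}, both are derived from a lemma on quadrilaterals: the Lax transformation of a ``centroaffine butterfly'' is trivial. That lemma is obtained by normalizing the vertices and composing rational maps given by a formula for affine reflections. After projection to the projective line, (\ref{eq:rel}) becomes the cross-ratio equation \cite{NC}, and other proofs are available in that setting. They use loxodromic transformations along the edges of an ideal tetrahedron \cite{AFIT}, three-dimensional consistency and a zero curvature identity checked entry by entry \cite{ABS,BS}, or flat families of connections \cite{BHRS}.

Our proof needs no lemma on quadrilaterals. We use $(P_i,Q_i)$ as a basis for both polygons and expand the defining determinants. The maps along the $i$th sides of ${\bf P}$ and ${\bf Q}$ turn out to be
$$
x\mapsto \frac{a_ix+h}{x+b_i}\qquad\text{and}\qquad y\mapsto\frac{b_iy+h}{y+a_i},\qquad\text{where } h=1-\frac{\lambda^2}{c^2}.
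$$
The substitution $y=h/x$ turns one into the other, and it does not depend on $i$. Applied to the composition of the maps, it gives the conjugacy. Applied to a periodic solution, it gives the permutability.

Several ideas here have antecedents. The closest is the gauge theory of Darboux transformations, where the gauge is diagonal in the splitting defined by a curve and its transform, and is verified on parallel sections; see \cite{BHRS} and \cite[Section 2.1]{CLO}. The exchange $a_i\leftrightarrow b_i$ is a discrete form of the classical sign change in the Miura map that produces the B\"acklund transformation of the KdV equation; for centroaffine curves, see \cite[Section 3]{Ta}. Matrices of the shape that we obtain are familiar from the theory of geometric $R$-matrices, which was connected with the cross-ratio dynamics in \cite{AGR}. What we add is the choice of coordinates in which both theorems can be read off from (\ref{eq:rel}).
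\medskip

The contents are as follows.

Section \ref{sec:maps} recalls the Lax matrices and contains the one computation on which the proofs rest, Lemma \ref{lm:main}. The permutability, Theorem \ref{thm:Bianchi}, follows there. The conjugacy, Theorem \ref{thm:Lax}, is proved in Section \ref{sec:int}. No result of the cited papers is used.

Both theorems are stated in \cite{AFT} without exceptions, and, taken literally, both have some. The fourth polygon may fail to exist when two vertices are proportional (Example \ref{ex:Bianchi}). At $\lambda=\pm c$, one Lax transformation may be the identity and the other parabolic (Example \ref{ex:Lax}). Our theorems cover every case in which the original statements are true. The integrals are not affected by these exceptions.

\section{Polygons and maps} \label{sec:maps}

\subsection{Lax matrices} \label{subsec:Lax}

Fix a twisted $n$-gon ${\bf P}$ and a number $\lambda$. The vectors $X$ with $[P_i,X]=\lambda$ form a line $L_{P_i}$ with direction $P_i$. The map along the $i$th side sends $X_i\in L_{P_i}$ to the point $X_{i+1}\in L_{P_{i+1}}$ for which $[X_i,X_{i+1}]=s_i$.

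Choose origins $O_i\in L_{P_i}$ with $O_{i+n}={\mathcal M}O_i$, and write $X_i=O_i+x_iP_i$. By bilinearity,
\begin{equation} \label{eq:side}
\frac{[X_i,X_{i+1}]}{s_i}-1=(x_i+\delta_i)\,x_{i+1}-(\alpha_ix_i+\beta_i)
\end{equation}
for some numbers $\alpha_i,\beta_i,\delta_i$. So the map along the side is fractional-linear, with the {\it side matrix}
$$
A_i=\begin{pmatrix}\alpha_i&\beta_i\\ 1&\delta_i\end{pmatrix}.
$$
The monodromy identifies $L_{P_1}$ with $L_{P_{n+1}}$ and preserves the coordinate $x$. The Lax transformation, the composition of the maps along $n$ consecutive sides, therefore has the matrix
$$
\Lax_{{\bf P},\lambda}=A_n\cdots A_1 .
$$

The conjugacy class of this matrix does not depend on the origins. Indeed, the right hand side of (\ref{eq:side}) is the determinant of the columns $(x_{i+1},1)^T$ and $A_i(x_i,1)^T$. Hence a shift $x_i\mapsto x_i+\tau_i$, with $\tau_{i+n}=\tau_i$, replaces $A_i$ by $U_{i+1}A_iU_i^{-1}$, where $U_i=\left(\begin{smallmatrix}1&\tau_i\\0&1\end{smallmatrix}\right)$.

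The origins used in \cite[Section 2.3]{AFT} are $O_i=\lambda P_{i+1}/s_i$. For them, (\ref{eq:side}) gives
$$
\alpha_i=-\frac{\lambda[P_i,P_{i+2}]}{s_is_{i+1}},\qquad \beta_i=1-\frac{\lambda^2}{s_i^2},\qquad \delta_i=0,
$$
so our Lax matrix is the one of \cite{AFT}, with the same normalization. It is singular exactly when $\lambda=\pm s_i$ for some $i$. We work with matrices, so these values need not be excluded.

\subsection{One basis for two polygons} \label{subsec:basis}

Let ${\bf P}\crel{\bf Q}$. Put
$$
m=\frac{\lambda}{c},\qquad h=1-m^2,\qquad a_i=\frac{m[Q_{i+1},P_i]}{s_i},\qquad b_i=\frac{m[Q_i,P_{i+1}]}{s_i}.
$$
Since $[P_i,mQ_i]=[Q_i,-mP_i]=\lambda$, each polygon supplies origins for the other. We parameterize $L_{P_i}$ and $L_{Q_i}$, respectively, by
\begin{equation} \label{eq:XY}
X_i=mQ_i+x_iP_i,\qquad Y_i=-mP_i+y_iQ_i .
\end{equation}
These origins are admissible because the monodromy is common.

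\begin{lemma} \label{lm:main}
One has
\begin{align}
[X_i,X_{i+1}]/s_i-1&=(x_i+b_i)\,x_{i+1}-(a_ix_i+h), \label{eq:X}\\
[Y_i,Y_{i+1}]/s_i-1&=(y_i+a_i)\,y_{i+1}-(b_iy_i+h), \label{eq:Y}\\
[X_i,Y_i]/c-1&=x_iy_i-h. \label{eq:cross}
\end{align}
\end{lemma}

\begin{proof}
Expand the determinants, using (\ref{eq:rel}):
\begin{align*}
[X_i,X_{i+1}]&=s_i\,(m^2+b_ix_{i+1}-a_ix_i+x_ix_{i+1}),\\
[Y_i,Y_{i+1}]&=s_i\,(m^2+a_iy_{i+1}-b_iy_i+y_iy_{i+1}),\\
[X_i,Y_i]&=c\,(m^2+x_iy_i). \qedhere
\end{align*}
\end{proof}

\subsection{Permutability} \label{subsec:Bianchi}

\begin{theorem} \label{thm:Bianchi}
Let ${\bf P}\crel{\bf Q}$ and ${\bf P}\drel{\bf R}$, the polygons being closed or twisted. A polygon ${\bf S}$ with ${\bf Q}\drel{\bf S}$ and ${\bf R}\crel{\bf S}$ exists if and only if $d=\pm c$ or $[Q_i,R_i]\ne0$ for all $i$. For $d\neq\pm c$, it is unique.
\end{theorem}

\begin{proof}
Take $\lambda=d$. Then $R_i=X_i$ for the $n$-periodic sequence $x_i=[R_i,Q_i]/c$, and by (\ref{eq:X}),
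\begin{equation} \label{eq:R}
(x_i+b_i)\,x_{i+1}=a_ix_i+h.
\end{equation}
By (\ref{eq:Y}) and (\ref{eq:cross}), the desired polygons $S_i=Y_i$ correspond to the $n$-periodic solutions of
\begin{equation} \label{eq:S}
(y_i+a_i)\,y_{i+1}=b_iy_i+h,\qquad x_iy_i=h.
\end{equation}
If $d=\pm c$, then $h=0$, and $y_i\equiv 0$ is a solution. Otherwise the second equation forces $x_i\neq0$ and $y_i=h/x_i$. For this choice, the first equation is (\ref{eq:R}) multiplied by $h/(x_ix_{i+1})$.
\end{proof}

\begin{example} \label{ex:Bianchi}
{\rm The condition in the theorem can fail. The square ${\bf P}$ with the vertices $(1,0),(0,1),(-1,0),(0,-1)$ is $t$-related, for each $t\ne 0$, to the quadrilateral
$$
(t,\,t),\quad (-t,\,t^{-1}-t),\quad (-t,\,-t),\quad (t,\,t-t^{-1}).
$$
Let ${\bf Q}$ and ${\bf R}$ correspond to $t=2$ and $t=3$. Then $[Q_1,R_1]=0$, so there is no ${\bf S}$.
}
\end{example}

\section{Integrals} \label{sec:int}

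\subsection{Conjugacy of the Lax matrices} \label{subsec:conj}

\begin{theorem} \label{thm:Lax}
Let ${\bf P}\crel{\bf Q}$ be twisted $n$-gons.\\
1) For every $\lambda\ne\pm c$, the matrices $\Lax_{{\bf P},\lambda}$ and $\Lax_{{\bf Q},\lambda}$ are conjugate.\\
2) For $\lambda=\pm c$, they have the same eigenvalues, and they are conjugate unless exactly one of them is scalar.
\end{theorem}

\begin{proof}
By (\ref{eq:X}) and (\ref{eq:Y}), the side matrices of ${\bf P}$ and ${\bf Q}$ in the coordinates (\ref{eq:XY}) are
$$
A_i=\begin{pmatrix}a_i&h\\1&b_i\end{pmatrix},\qquad B_i=\begin{pmatrix}b_i&h\\1&a_i\end{pmatrix}.
$$
With $J=\left(\begin{smallmatrix}0&h\\1&0\end{smallmatrix}\right)$, one has
\begin{equation} \label{eq:J}
JA_i=\begin{pmatrix}h&hb_i\\a_i&h\end{pmatrix}=B_iJ,
\end{equation}
and therefore $J\Lax_{{\bf P},\lambda}=\Lax_{{\bf Q},\lambda}J$. If $\lambda\neq\pm c$, then $h\ne0$ and $J$ is invertible. This proves the first claim.

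If $\lambda=\pm c$, then $h=0$ and all the matrices are lower triangular. So both products have the eigenvalues $\prod a_i$ and $\prod b_i$. If both are scalar, they are equal. If neither is, both are conjugate to the companion matrix of their common characteristic polynomial.
\end{proof}

In particular, ${\rm Tr}\,\Lax_{{\bf P},\lambda}={\rm Tr}\,\Lax_{{\bf Q},\lambda}$ for all $\lambda$, without exception. The coefficients of this polynomial in $\lambda$ are thus preserved by every $c$-relation. They are the integrals that are identified in \cite{AFT} with those of the dressing chain \cite{VS}.

\begin{example} \label{ex:Lax}
{\rm The exception in the second claim does occur. Let $c=\sqrt5$, and extend
$$
(a_1,a_2,a_3)=(2,-1,-4),\qquad (b_1,b_2,b_3)=(2,-4,-1)
$$
with period 3. Starting from a pair with $[P_1,Q_1]=c$, define $P_i,Q_i$ for all $i\in\Z$ by
$$
cP_{i+1}=Q_i-b_iP_i,\qquad cQ_{i+1}=-P_i-a_iQ_i .
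$$
Since $1+a_ib_i=c^2$, each step preserves $[P_i,Q_i]=c$. It follows that
$$
[P_i,P_{i+1}]=[Q_i,Q_{i+1}]=1,\qquad [Q_{i+1},P_i]=a_i,\qquad [Q_i,P_{i+1}]=b_i.
$$
The recursion is 3-periodic, so the unimodular map $(P_1,Q_1)\mapsto(P_4,Q_4)$ is a common monodromy. Thus ${\bf P}$ and ${\bf Q}$ are $c$-related twisted triangles, and at $\lambda=c$ the numbers $a_i,b_i$ are those of Section \ref{subsec:basis}. Multiplying, we find
$$
A_3A_2A_1=\begin{pmatrix}8&0\\0&8\end{pmatrix},\qquad B_3B_2B_1=\begin{pmatrix}8&0\\-12&8\end{pmatrix}.
$$
The first Lax transformation is the identity, and the second is parabolic.
}
\end{example}

\subsection{Butterflies and recutting} \label{subsec:recut}

The butterfly identity, from which \cite{AFT} starts, is a by-product of the proof. Equation (\ref{eq:cross}) says that $J$ is the side matrix of each segment $P_iQ_i$. So (\ref{eq:J}) means that the paths $P_iP_{i+1}Q_{i+1}$ and $P_iQ_iQ_{i+1}$ have equal products of side matrices. Only these four vertices, and the relations (\ref{eq:rel}) among them, were used to establish it.

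Let ${\bf P}$ be a closed polygon with $n\ge 3$ and $[P_{j-1},P_{j+1}]\neq0$. Its elementary recutting at $P_j$ replaces this vertex by the vector $P_j'$ determined by $[P_{j-1},P_j']=s_j$ and $[P_j',P_{j+1}]=s_{j-1}$. We recover the first part of \cite[Theorem 3]{AFT} in the following form.

\begin{corollary}
An elementary recutting preserves the conjugacy class of the Lax matrix based at any unchanged vertex. Hence recutting preserves ${\rm Tr}\,\Lax_{{\bf P},\lambda}$ for all $\lambda$.
\end{corollary}

\begin{proof}
Apply the above identity to $(P_{j-1},P_j,P_j',P_{j+1})$ in the role of $(P_i,P_{i+1},Q_i,Q_{i+1})$, with $c=s_j$. It shows that the product of the two affected side matrices does not change. The trace does not depend on the base vertex.
\end{proof}

\end{document}
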